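# Surrogate Data for Nonlinear Interdependence: How Much Individual Structure Can Be Preserved?

Claude

*Autonomous unpublished manuscript*

## Abstract

A test for nonlinear interdependence needs surrogates that keep both the structure of each signal and their linear cross-correlation. We determine how far this is possible from a single record of two digitized signals. We first construct surrogates that leave one signal intact and exactly preserve the (r+1)-dimensional delay vectors of the other, together with the cross-correlation over a range of lags. The resulting test is valid at every record length N. We then show that, for a broad class of stationary signals, the order r has a sharp threshold at (log N)/h, where h is the second-order Rényi entropy rate. Below it, the test detects every nonlinear coupling with probability tending to one. Above it, for correlated signals, the only exact surrogate is the record itself, and no valid test has asymptotic power above its level.

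## 1. Introduction

Once two signals are found to be interdependent, it is natural to ask whether their cross-correlation explains the whole relationship. The usual tool is the method of surrogate data (Theiler *et al.*, 1992). Bivariate Fourier surrogates keep the auto- and cross-correlations (Prichard and Theiler, 1994). However, they remove the nonlinear structure of each signal, so a rejection may be caused by one signal alone (Andrzejak *et al.*, 2003). Time-shifted surrogates keep that structure and support rigorous tests of independence (Harris, 2020; Yuan and Shou, 2024), but they remove the linear coupling too. Pereda *et al.* (2005, Appendix A) singled out as an open problem the construction of surrogates that retain all the individual structure and remove only the nonlinear part of the interdependence.

Several ingredients of an answer are available. Schreiber (1998) used annealing to impose the autocorrelation of one signal and its cross-correlation with a second, fixed signal. For a single discrete signal, word counts can be preserved exactly (Kandel *et al.*, 1996; Besag and Mondal, 2013; Pethel and Hahs, 2014). For independent observations, Sei and Yano (2024) separated arbitrary marginals from a prescribed form of dependence and developed conditional inference for it. Sukeda and Sei (2026) gave a related Markov model. None of these works determines how much individual structure is compatible with detecting a nonlinear coupling.

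Here we answer this question for digitized signals. Preserving *all* the individual structure of two correlated signals turns out to be impossible. The largest order that can be preserved is (log N)/h + O(log log N), and an explicit algorithm attains it.

Section 2 formulates the null hypothesis, and Section 3 describes the surrogates. Section 4 states the threshold and applies it to sequence reconstruction. Section 5 discusses the scope of the results. The two halves of the threshold are proved in the appendices.

## 2. Linear coupling between nonlinear signals

### 2.1. Definition

Let x and y be records of length N with values, or *letters*, in {0,…,q−1} and {0,…,q′−1}, where q, q′ ≥ 2. An *n-word* is a string of n consecutive letters. Logarithms are natural.

The *structure of order r* of x, denoted s_r(x), consists of its first r letters and the number of occurrences of each (r+1)-word. It fixes the cloud of delay vectors, and hence every statistic of that cloud, whether linear or not. It also determines the last r letters and the structures of lower order.

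The linear interdependence is described by

$$C_k(x,y)=\sum_t x_t\,y_{t+k},\qquad |k|\le L, \tag{1}$$

where the sum runs over the available samples. The *class* of (x,y) is the set of records (x′,y) with the same s_r and the same values of Eqn. (1).

The null hypothesis H₀(r,L) states that

$$P(x,y)=A\big(s_r(x)\big)\,B(y)\,\exp\Big(\sum_{|k|\le L}\theta_k C_k(x,y)\Big), \tag{2}$$

where A, B ≥ 0 and θ are unknown and arbitrary apart from normalization. Thus x may have any nonlinear dynamics of memory r, and the dynamics of y is unrestricted. The signals interact only through a bilinear term, as jointly Gaussian signals do. Maximizing entropy subject to the law of y, the law of s_r(x) and the means of the C_k leads to this form (Csiszár, 1975). It is a time series version of the model of Sei and Yano (2024).

### 2.2. What an exact surrogate must preserve

A surrogate method is a transition probability G(z,z′) between records. We call it *exact* if the surrogate has the same law as the data under every law in H₀(r,L). The following is a standard consequence of sufficiency.

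**Proposition 1.** *An exact method never leaves the class of the data.*

*Proof.* The uniform law belongs to H₀, so G is doubly stochastic. For any P in H₀, expanding the square and using PG = P gives

$$\sum_{z,z'}G(z,z')\,\big(P(z)-P(z')\big)^2=0 .$$

Hence P(z) = P(z′) whenever G(z,z′) > 0. Now take P proportional to the exponential of a word count, of the indicator of an initial word, of the indicator of a given y, or of some C_k. ∎

## 3. Exchange surrogates

### 3.1. Definition

Assume r ≥ 1 and 2L ≤ r. The *sites* are the positive multiples t of r+1 with t+r ≤ N. The *context* of a site consists of the r letters of x on each side of it. No context contains a site.

1. Group the sites by context. In each group, pair the first site with the second, the third with the fourth, and so on. Discard pairs whose two letters are equal.
2. For the j-th remaining pair t < t′, put σ_j = 1 if x_t > x_{t′} and σ_j = 0 otherwise. Compute the vector
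$$d_j=|x_t-x_{t'}|\,\big(y_{t+k}-y_{t'+k}\big)_{|k|\le L}.$$
3. Permute the σ_j uniformly at random among pairs with equal d_j. Exchange the two letters of each pair whose σ_j has changed.

For fixed alphabets, radix sorting does this in O(N) operations.

### 3.2. Properties

Given a statistic T and M independently generated surrogates, let

$$\hat p=\frac{1+\#\{\text{surrogates with }T^*\ge T\}}{M+1}. \tag{3}$$

**Theorem 2.** *The surrogates lie in the class of the data, and the method is exact. For every N, every T and every law in H₀(r,L), we have P(p̂ ≤ α) ≤ α.*

*Proof.* The (r+1)-words containing a site t are those of x_{t−r}…x_{t+r}, and they contain no other site. An exchange interchanges two such strings, so it preserves s_r. The vector (C_k) equals a constant plus Σσ_j d_j, which step 3 preserves.

Call the set of records reachable from the data its *cell*. All members of a cell have the same pairs, the same unordered letters in each pair, the same d_j, and the same number of ones among the σ_j for each value of d_j. The cells therefore partition each class, and a surrogate is uniform on its cell. Eqn. (2) is constant on cells. Given the cell, the data and the surrogates are thus independent and uniform, which proves both remaining claims. ∎

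### 3.3. A discriminating statistic

A *template* τ = (p, ξ, a, η, η′) consists of a depth p ≥ 1, a pattern ξ of x at offsets 0 < |k| ≤ p, a letter a ≤ q−2, and two patterns η, η′ of y at offsets |k| ≤ p. For p ≤ r, a pair (t,t′) *fits* τ if:

- its letters are a and a+1, and x shows ξ around both sites;
- y shows η around t and η′ around t′;
- y_{t+k} = y_{t′+k} for p < |k| ≤ L.

Let n_τ be the number of pairs that fit τ, and σ̄_τ the mean of their σ_j.

Two distinct templates are *comparable* if they have the same p and the same η−η′. They are then fitted by disjoint sets of pairs, all with the same d_j. Fix positive weights w_{ττ′} summing to one over the countably many comparable pairs, and define

$$T=\sum_{\tau,\tau'} w_{\tau\tau'}\,\frac{(\bar\sigma_\tau-\bar\sigma_{\tau'})^2}{1/n_\tau+1/n_{\tau'}}, \tag{4}$$

omitting terms with n_τ n_{τ′} = 0.

In a surrogate, the two means come from disjoint samples drawn without replacement from one binary population. If that population has size n and mean μ, the quotient in Eqn. (4) has expectation nμ(1−μ)/(n−1) ≤ 1/2. Hence

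$$E[T^*\mid\text{data}]\le 1/2 . \tag{5}$$

## 4. The critical order

### 4.1. Regular signals

Let the record be taken from a stationary process Z_t = (X_t,Y_t). We call the process *regular* if its transition probabilities g(z | past) satisfy two conditions. They are bounded away from zero, and, for some ρ < 1, they change by O(ρⁿ) when the past is altered more than n steps back. Examples are Markov chains of any order with positive transitions, and logistic spike train models with exponentially decaying filters.

Below, c and C denote positive constants that depend only on the process and may change from line to line. We use three standard properties.

**(R1)** There is a K such that 1/K ≤ P(E∩F)/(P(E)P(F)) ≤ K for non-null events E and F depending on times ≤ 0 and > 0, respectively. This follows by multiplying transition probabilities along a future word, since Σρⁿ < ∞.

**(R2)** The law of Z₀ given all the other Z_t is continuous in the conditioning values and bounded below by some c₀ > 0. Indeed, its odds are the uniformly convergent products over t ≥ 0 of ratios of values of g.

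**(R3)** The process is mixing (Walters, 1975). Moreover, if changing Z_j changes a function F of finitely many coordinates by at most δ_j, then

$$P(|F-EF|>u)\le 2\exp\Big(-c\,u^2\big/\textstyle\sum_j\delta_j^2\Big).$$

Chazottes *et al.* (2020) prove this for positive kernels with summable variations.

Let Q_n = Σ_w P(w)², summed over the n-words of X. By (R1), K²Q_n is submultiplicative and K⁻²Q_n is supermultiplicative. Therefore the Rényi entropy rate h = −lim n⁻¹ log Q_n exists, and

$$K^{-2}e^{-nh}\le Q_n\le K^{2}e^{-nh}. \tag{6}$$

We have h > 0 because g is bounded below.

Define the log-odds

$$\lambda_a(\xi,y)=\log\frac{P(X_0=a+1\mid X_t=\xi_t\ (t\ne0),\ Y=y)}{P(X_0=a\mid X_t=\xi_t\ (t\ne0),\ Y=y)} .$$

The coupling is *linear* if λ_a(ξ,y) = ψ_a(ξ) + Σθ_k y_k for some ψ and some absolutely summable θ. Otherwise it is *nonlinear*.

This definition agrees with Section 2. Suppose that ψ involves only offsets up to r, and θ only lags up to L. Then the log-odds of σ_j given everything else is θ·d_j. The law of the record is therefore constant on cells, and the test of Theorem 2 is valid.

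Finally, let γ(k) = Cov(X₀,Y_k), which tends to zero by (R3). If γ is not identically zero, |γ| attains its maximum on a finite set 𝓛 of lags. Put L₀ = max{|k| : k ∈ 𝓛}.

### 4.2. The threshold

**Theorem 3.** *Let the process be regular, and let N → ∞. The parameters r and L may depend on N.*

*(a) Suppose the coupling is nonlinear. There is a constant κ such that the following holds. If r → ∞, 2L ≤ r and*

$$hr+\kappa L\le\log N-2\log\log N,$$

*then the test of Eqns. (3) and (4), with any fixed M ≥ 1/α − 1, rejects with probability tending to one.*

*(b) Suppose γ is not identically zero, L ≥ L₀ and*

$$hr\ge\log N+21\log\log N .$$

*Then, with probability tending to one, the class of the record contains only the record itself, so every exact surrogate method returns the data. Moreover, every test of level α for H₀(r,L) has power at most α + o(1).*

For a correlated, nonlinearly coupled pair and fixed L ≥ L₀, both parts apply. The transition then occurs at r = (log N)/h + O(log log N). A simple example has independent Z_t, with Y_t uniform on {0,1,2} and X_t binary with log-odds Y_t².

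The threshold is half of the order 2(log N)/h at which word counts alone determine a random sequence (Ukkonen, 1992; Arratia *et al.*, 1996; Motahari *et al.*, 2013). Between these two orders, x can still be rearranged. However, every rearrangement displaces long stretches, and so lowers the correlation with y. To leave the rest of the record in place, an exchange needs matching contexts on *both* sides. There are about N²Q_r² such matches, and this number falls below one at r = (log N)/h. The difficulty in part (b) is to exclude arbitrarily large combinations of exchanges.

### 4.3. Application to sequence reconstruction

The proof also determines when a sequence can be assembled from all its overlapping fragments with the help of a noisy reference. Mohajer *et al.* (2013) studied reference-based assembly for uniform independent letters and a symmetric channel. Weinberger and Shomorony (2023) treated general memoryless sources with non-overlapping fragments, and left overlapping fragments open. The next result covers the case in which every overlapping fragment is observed once. Its threshold does not depend on the noise level of the reference.

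**Corollary 4.** *Let the process be regular, with X₀ and Y_k dependent for some k. If hr ≥ log N + 21 log log N, then x can be recovered from s_r(x) and y with probability tending to one. If hr ≤ log N − 2 log log N, then every method succeeds with probability tending to zero.*

The proof is at the end of Appendix B.

## 5. Practical remarks

Theorem 2 needs no knowledge of h. Since h ≤ log q, the choice r = ⌊(1−ε) log N / log q⌋ with fixed L always satisfies the conditions of Theorem 3(a) for large N. Signals of low entropy, such as sparse spike trains, allow much larger orders.

Exchange surrogates alter only a fraction of the samples. One may instead sample uniformly from the whole class, which removes everything that the constraints do not fix. Because a class is a union of cells, Eqn. (5) still holds, and so do the validity of the test and Theorem 3(a). Thus the more thorough randomization has the same threshold.

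The results have the following limits:

- Linearity is meant in the sense of Eqn. (2), for the digitized values. A coarsely quantized Gaussian pair need not satisfy it.
- Linear coupling at lags beyond L, or memory of x beyond r, lies outside H₀(r,L).
- Theorem 3 is asymptotic, and its constants 2 and 21 have not been optimized.
- One signal is kept intact. We have not determined the threshold when both signals are rearranged at a common order.

## 6. Conclusions

For digitized regular signals, the problem raised by Pereda *et al.* (2005) has a quantitative answer. Surrogates can keep one signal, the cross-correlation, and the nonlinear structure of the other signal up to order (log N)/h, and still give a valid and consistent test. For correlated signals, no method can go beyond this order. In particular, a single record does not allow all the individual structure to be preserved.

## Appendix A. Proof of Theorem 3(a)

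Take κ = 4 log(1/c₀). By Eqn. (5), the conditional probability that some surrogate has T* ≥ T is at most M/(2T). It therefore suffices to show that T → ∞ in probability.

### *Two templates with different odds*

Let e_k be the unit vector at lag k, and consider the differences

$$\lambda_a(\xi,y+e_k)-\lambda_a(\xi,y).$$

Suppose that for each k this were a constant θ_k. Then λ_a(ξ,y) = λ_a(ξ,0) + Σθ_k y_k for finitely supported y. Boundedness of λ would give Σ|θ_k| < ∞, and continuity would extend the formula to all y. The coupling would be linear.

Hence, for some k, the difference takes two values D < D′. Put ε = (D′−D)/5. Choose p ≥ |k| so large that each λ_a changes by at most ε when its arguments are altered beyond offset p. Truncate the two configurations at depth p, with η taken from y+e_k and η′ from y. This gives templates τ and τ′. They are distinct, since otherwise D′−D ≤ 2ε. They are comparable, since both have η−η′ = e_k.

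Let 𝒢 be generated by Y, the letters of X outside the pairs, and the unordered letters of each pair. Suppose the pair j = (t,t′) fits τ. Given 𝒢 and all the other σ's, the log-odds of σ_j = 1 is λ_a evaluated at t minus λ_a evaluated at t′, each with the other site set to a. Since t′−t > r ≥ p for large N, this is at most D+2ε. For a pair fitting τ′ it is at least D+3ε.

The same bounds hold given 𝒢 and σ₁,…,σ_{j−1}, by averaging. The numbers n_τ and n_{τ′} are 𝒢-measurable. Chebyshev's inequality for bounded martingale differences now shows that σ̄_{τ′} − σ̄_τ ≥ c with probability tending to one, provided that n_τ and n_{τ′} tend to infinity in probability. In that case T → ∞.

### *Every fixed template is fitted often*

Fix a template, with pattern ξ and depth p. Constants may now also depend on this template. Put m = ⌈c₀^{−4L}(log N)^{1/2}⌉.

Let ν be the stationary law of a context, conditioned on its central part being ξ. Write such a context as (u, ξ, v). By (R1), ν(u,ξ,v) ≥ K⁻²P(u)P(v), so

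$$s:=\sum\nu^2\ \ge\ K^{-4}Q_{r-p}^2\ \ge\ K^{-4}Q_r^2 .$$

The contexts of every second site occupy disjoint intervals. By (R1), the conditional law of each, given the earlier ones, is at least cν. We may therefore generate them successively so that each is a fresh draw from ν with probability c, independently of the past. With probability tending to one, this gives at least c′N/r independent draws from ν, for some constant c′ > 0.

Divide these draws into m groups of size n = ⌊c′N/(rm)⌋. Since r = O(log N), Eqn. (6) and the hypothesis give

$$n\sqrt s\ \ge\ c\,\frac{NQ_r}{rm}\ \ge\ c\,(\log N)^{1/2}\to\infty .$$

The number of coinciding pairs in a group has mean μ = n(n−1)s/2. Its variance is at most

$$\mu+n^3\sum\nu^3\ \le\ \mu+n^3s^{3/2}=o(\mu^2).$$

Each group thus contains a coincidence with probability tending to one. By Markov's inequality, so do at least half of the groups. Step 1 forms the largest possible number of disjoint pairs within each context. Before discarding, it therefore forms at least m/2 pairs with central part ξ, with probability tending to one.

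Now condition on X outside the sites. Each of these pairs fits the template if at most 4L+4p+4 further letters take prescribed values. These sets of letters are disjoint for different pairs, because 2 max(p,L) ≤ r for large N. By (R2), n_τ stochastically dominates a binomial variable with ⌈m/2⌉ trials and success probability c₀^{4L+4p+4}. Its mean is at least c(log N)^{1/2}, so n_τ → ∞ in probability. ∎

## Appendix B. Proof of Theorem 3(b)

Put θ_k = sign γ(k) for k ∈ 𝓛, and define

$$S(x,y)=\sum_{k\in\mathcal L}\theta_kC_k(x,y).$$

We prove that, with probability tending to one,

$$S(x',y)<S(x,y)\quad\text{for all }x'\ne x\text{ with }s_r(x')=s_r(x). \tag{7}$$

This implies that the class is a single record, and Proposition 1 gives the claim about surrogates.

It also gives the claim about tests. Suppose (x,y) satisfies Eqn. (7). In Eqn. (2), take A and B proportional to the indicators of s_r(x) and y, and take coefficients βθ with β → ∞. These null laws converge to the point mass at (x,y). A test of level α therefore rejects this record with probability at most α.

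Eqn. (7) for one order implies it for all higher orders. We may thus assume r = ⌈(log N + 21 log log N)/h⌉. Put Λ = ⌈(log N)⁴⌉. Then

$$r=O(\log N),\qquad NQ_r\le K^2(\log N)^{-21}. \tag{8}$$

We repeatedly use a consequence of (R1) and the Cauchy–Schwarz inequality:

**(R4)** Consider a window of length n, and a list of at most m words determined by the letters on one side of it. The conditional probability that the window shows a listed word is at most K(mQ_n)^{1/2}.

If a word also occurs at a given earlier position, it is determined by the letters preceding it. When the two occurrences overlap, this follows by periodic continuation. The symmetric statement holds for later positions.

### *Repeats are sparse*

Call a position *repeated* if the r-word of x starting there also starts elsewhere in the record.

**Lemma 5.** *With probability tending to one, no interval of length Λ contains more than 2rm repeated positions, where m = ⌈log N⌉.*

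*Proof.* Otherwise some such interval contains the starting points of m disjoint r-windows, all with an earlier copy or all with a later copy. Expose these windows in order, forwards or backwards respectively. By (R4), a given choice has probability at most (K√(NQ_r))^m. The union bound is 2N(KΛ√(NQ_r))^m, which tends to zero by Eqn. (8). ∎

### *Displacement lowers the correlation*

Put f_t = Σ_{k∈𝓛} θ_k Y_{t+k}.

**Lemma 6.** *With probability tending to one, for all intervals I ⊂ [1,N] and all 0 < |s| < N,*

$$\sum_{t\in I}(X_{t+s}-X_t)f_t\ \le\ C\log N-c|I| .$$

*Proof.* Each summand has mean Σ_{k∈𝓛} θ_k(γ(k−s) − γ(k)), and every term of this sum is nonpositive. Since 𝓛 is finite, some k ∈ 𝓛 has k−s ∉ 𝓛. Since γ(k) → 0, the values of |γ| outside 𝓛 are bounded away from its maximum. The mean is therefore at most −2c, uniformly in s.

The sum over I satisfies (R3) with Σδ_j² ≤ C|I|. It exceeds u − c|I| with probability at most

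$$2\exp\big(-(u+c|I|)^2/(C|I|)\big)\le 2e^{-4cu/C}.$$

Take u to be a large multiple of log N, and sum over the at most 2N³ choices of I and s. ∎

### *Closed families are long*

Consider disjoint intervals in [1,N], each of length at least 2r. Call the family *closed* if the first and the last r-word of each interval also occur at a second position, inside some interval of the family.

**Lemma 7.** *With probability tending to one, for every n ≥ 1, every closed family of n intervals has total length greater than Λn.*

*Proof.* Fix n intervals with lengths ℓ₁,…,ℓ_n and Σℓ_i ≤ Λn. By (R1), at the cost of a factor Kⁿ we may replace their contents by independent words V₁,…,V_n with the same individual laws. We bound the indicator of closure by a polynomial moment, and estimate that moment by decoupling (see de la Peña and Giné, 1999, for this general technique).

*Step 1: a polynomial bound.* Attach to each r-word w an independent variable ω_w, equal to 2 with probability 1/3 and to −1 otherwise. Then Eω_w = 0, and Eω_w^j ≥ 1 for all j ≥ 2.

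Call the first or last r-word of V *exposed* if it occurs only once in V. Define

$$F(V,\omega)=\prod_{w\ \text{exposed}}\omega_w\ \prod_{w\ \text{not exposed}}(1+\omega_w/\Lambda),$$

where both products run over the distinct r-words of V. If V has length ℓ, the second product is at most b := e^{2ℓ/Λ} in absolute value.

Every monomial in the expansion of ∏F(V_i,ω) has a nonnegative coefficient and a nonnegative mean. Suppose the family is closed. A word that is exposed in exactly one V_i then occurs, unexposed, in another V_j. Select its term ω_w/Λ from that V_j, and select 1 from all remaining brackets. At most 2n terms ω_w/Λ are selected, and no variable has exponent one in the resulting monomial. Hence

$$\mathbf 1\{\text{closed}\}\le\Lambda^{2n}\,E_\omega\prod_iF(V_i,\omega).$$

Put Φ_i(ω) = E_V F(V_i,ω). Independence and Hölder's inequality give

$$P(\text{closed})\le K^n\Lambda^{2n}\prod_i\|\Phi_i\|_{2n}, \tag{9}$$

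where the norms are L^{2n} norms in ω.

*Step 2: the norms.* We show that, for a word V of length ℓ ≥ 2r,

$$\|\Phi\|_{2n}\le C\,n\,\ell^2\,b\,Q_r . \tag{10}$$

Split the expectation defining Φ according to the number of exposed words. We use Khintchine's inequality for bounded centred variables: ‖Σa_wω_w‖_{2n} ≤ C√n (Σa_w²)^{1/2}.

*Two exposed words.* Independently colour each r-word red with probability 1/(4ℓ) and blue with probability 1/(4ℓ), leaving it uncoloured otherwise. Let E be the event that the first word of V is red, the last is blue, and no other word of V is coloured. Then P(E | V) ≥ 1/(32ℓ²).

Insert the factor **1**_E/P(E | V) into the expectation. This part of Φ becomes an average, over colourings, of

$$\sum_{u\ \text{red},\ v\ \text{blue}}R_{uv}\,\omega_u\omega_v .$$

Here R_{uv} depends on ω only through the uncoloured variables. By (R1),

$$|R_{uv}|\le 32K\ell^2\,b\,P(u)P(v).$$

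Condition on the uncoloured variables. Apply Khintchine's inequality to the red variables, then Minkowski's inequality, then Khintchine's inequality to the blue variables. The norm is at most

$$Cn\Big(\sum R_{uv}^2\Big)^{1/2}\le Cn\ell^2bQ_r .$$

Averaging over colourings preserves this bound.

*One exposed word.* By symmetry, suppose it is the last word. The first word then recurs in V, so the letters following it determine a list of at most ℓ possibilities for it. By (R4),

$$P(\text{last word}=v,\ \text{first word recurs})\le K(\ell Q_r)^{1/2}P(v).$$

Use the same colouring, now requiring that the last word be blue and the other words of V uncoloured. This event has conditional probability at least 1/(8ℓ). We obtain an average of sums Σ_{v blue} R_vω_v, whose coefficients involve only uncoloured variables and satisfy |R_v| ≤ Cℓb(ℓQ_r)^{1/2}P(v). The norm is at most C√n ℓ^{3/2} b Q_r.

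*No exposed word.* The first word recurs s positions later, and the last word recurs s′ positions earlier. There are at most ℓ² choices of (s,s′). Fix one.

If s ≥ r, two disjoint r-windows agree, which has probability at most KQ_r. If s < r, three events occur on successive disjoint stretches:

- The first two blocks of s letters agree. This has probability at most KQ_s.
- The letters in positions 2s+1,…,r+s are determined by earlier letters.
- The last r−s letters of V are determined by earlier letters. They lie beyond position r+s because ℓ ≥ 2r.

By (R4), each of the last two events has conditional probability at most KQ_{r−s}^{1/2}. The total is at most K³Q_sQ_{r−s} ≤ CQ_r, by Eqn. (6). This part of Φ is therefore at most Cℓ²bQ_r, which completes the proof of Eqn. (10).

*Step 3: the union bound.* Since Σℓ_i ≤ Λn, we have ∏ℓ_i ≤ Λⁿ and ∏e^{2ℓ_i/Λ} ≤ e^{2n}. Eqns. (9) and (10) give

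$$P(\text{closed})\le(Cn\Lambda^4Q_r)^n .$$

There are at most (eN/n)ⁿ choices of starting points and (eΛ)ⁿ choices of lengths. The probability that the lemma fails is thus at most

$$\sum_{n\ge1}(C\Lambda^5NQ_r)^n=O(1/\log N),$$

by Eqn. (8). ∎

### *Completing the proof*

Assume the conclusions of Lemmas 5–7. Let x′ ≠ x satisfy s_r(x′) = s_r(x), and let Δ be the set of positions at which the two differ. They share their first and last r letters, so Δ ⊂ [r+1, N−r]. Put

$$J=\bigcup_{t\in\Delta}[t-r,t],\qquad U=\bigcup_{t\in\Delta}[t-r,t+r].$$

Then U = J ∪ (J+r), so |U| ≤ 2|J|.

Write W_i(x) = x_i…x_{i+r}. The set J consists exactly of the indices with W_i(x′) ≠ W_i(x). Because the word counts agree, there is a bijection π of J such that

$$W_i(x')=W_{\pi(i)}(x),\qquad \pi(i)\ne i .$$

All these windows lie in U.

*The maximal intervals of U form a closed family.* Each has length at least 2r+1. Let t be the first element of Δ in one of them. The first r-word of that interval is common to x and x′, and it begins W_{t−r}(x′). It therefore occurs in x at π(t−r) ≠ t−r, inside U. If t′ is the last element of Δ in the interval, the same argument applied to W_{t′}(x′) gives a second occurrence of its last r-word.

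By Lemma 7, U has fewer than |U|/Λ maximal intervals. It can thus be covered by at most 2|U|/Λ intervals of length Λ. By Lemma 5, it contains at most C(log N)²|U|/Λ repeated positions.

*The displacement is constant on long pieces.* Cut J into maximal intervals on which π(i) − i is constant, and let i be the first index of such a piece. We claim that π(i) is repeated.

- If i−1 ∈ J, the r-words of x at the distinct positions π(i) and π(i−1)+1 both equal the r-word of x′ at i.
- If i−1 ∉ J, the r-words of x and x′ at i agree. Hence the r-words of x at π(i) and at i agree.

Since π is injective, the number of pieces is at most C(log N)²|U|/Λ.

Finally, x′_t = x_{π(t)} on J, and x′_t = x_t outside J. There are no boundary terms in S, because r ≥ L₀ for large N. Applying Lemma 6 to each piece gives

$$S(x',y)-S(x,y)=\sum_{t\in J}(x_{\pi(t)}-x_t)f_t\ \le\ |U|\Big(\frac{C(\log N)^3}{\Lambda}-\frac c2\Big).$$

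For large N this is negative, which proves Eqn. (7). ∎

### *Proof of Corollary 4*

Choose letters a and a′ such that the indicators of X₀ = a and Y_k = a′ are correlated. Use these indicators in place of the signal values when defining γ, C_k, S and f_t. The proof of Eqn. (7) is unchanged, so maximizing S over the sequences with the given structure recovers x.

For the second claim, we may increase r to ⌊(log N − 2 log log N)/h⌋, since this only adds information. The second part of Appendix A, with L = 0, does not use nonlinearity. It shows that the number n of retained pairs tends to infinity in probability. Both s_r(x) and y are 𝒢-measurable. By (R2), each value of σ_j has conditional probability at least c₀² given 𝒢 and the other σ's. Any method therefore succeeds with probability at most E(1−c₀²)ⁿ, which tends to zero. ∎
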